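\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,a4}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{Cor}{Corollary}
\newtheorem{Que}{Question}
\newcommand{\Pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ze}{\zeta}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{par}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Boundedness of zeros\\ for the hard-core model on tori\\ -- a layer by layer approach}
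\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a discrete torus with even side lengths as a cyclic stack of $n$ layers
with $A$ vertices each, where $n$ is its longest side.
For which shapes do the zeros of the independence polynomial stay bounded?
De Boer, Buys, Peters and Regts proved boundedness if $n$ is at most exponential
in the shortest side, and unboundedness if $n$ is superexponential in $A^3$.
We close this gap in every dimension.
The largest modulus of a zero is always of order $n^{2/A}$, so the zeros are bounded
iff $n$ is at most exponential in $A$.
When this modulus diverges, it is asymptotic to $(hn/\pi)^{2/A}$,
where $h$ counts the height functions on one layer.
We obtain this formula from the chain of occupation patterns of successive layers,
and we use a contour expansion to make it uniform in the layer.
\end{abstract}

\section{Introduction}

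The hard-core model describes a gas on a finite graph $G$ in which
no two particles may occupy adjacent vertices.
Its partition function at fugacity $\la$ is the independence polynomial
$$
Z_G(\la) := \sum_{I \text{ independent in } G} \la^{|I|}.
$$
Since Yang and Lee \cite{YL}, the complex zeros of such polynomials have been used to locate
phase transitions, and zero-free regions are also a source of approximation algorithms \cite{HPR}.
We write $R(G)$ for the largest modulus of a zero of $Z_G$.
A bound on $R(G)$ along a sequence of graphs means that the free energies have a
common domain of analyticity around $\la=\infty$.
This is not a local property: the cycle $C_n$ has a zero close to $-(n/\pi)^2$.
For $\Z^d$ it is natural to ask what happens under periodic boundary conditions.

\begin{Def}
Let $d \ge 2$, and let $2 \le \ell_1 \le \dots \le \ell_d$ be even.
The {\bf even torus} $\T$ is the graph on $\Z/\ell_1\Z \times \dots \times \Z/\ell_d\Z$
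in which $x$ is joined to $x \pm e_i$ for all $i$.
Its {\bf layers} are the sets on which $x_d$ is constant. We set
$$
n := \ell_d, \qquad A := \ell_1 \cdots \ell_{d-1}, \qquad N := nA.
$$
\end{Def}

\begin{Que} \label{Que}
For which families of even $d$-dimensional tori is $R(\T)$ bounded?
\end{Que}
This problem was taken up by de Boer, Buys, Peters and Regts \cite{BBPR},
following work of Helmuth, Perkins and Regts \cite{HPR} on tori with equal sides.
They prove that the answer depends on the shape.
The zeros are bounded for \emph{balanced} families, in which $\log n = O(\ell_1)$.
They are unbounded for \emph{highly unbalanced} families, in which $\log n/A^3 \to \infty$.
To our knowledge the range in between has remained open.
For $d=2$ it contains, for instance, the tori with sides $m$ and $2^{m^2}$.
For $d=3$ it even contains the tori with sides $2,m,m$.

We answer Question \ref{Que} completely.
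For a fixed layer we adapt the way K\"onig and Richthammer \cite{KR} treat percolation on layered graphs.
They build the configuration one layer at a time, keep only the pattern in the current layer,
and read off the behaviour for many layers from the resulting finite chain.
For extreme parameter values they compare configurations by inserting and removing
layers with as few defects as possible.
For the hard-core model at large fugacity the chain of patterns is nearly periodic.
Its two leading eigenvalues differ in modulus only because of interfaces across
a whole layer, and the cheapest interfaces can be counted exactly.
This locates the large zeros when the layer is fixed.
It does not give estimates that are uniform in the layer, and for these, which answer Question \ref{Que}, we use a contour expansion.

Several ingredients are classical.
Locating zeros through the eigenvalues of a transfer matrix goes back to \cite{BKW}.
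The two leading eigenvalues and their splitting are also the basis of the unboundedness
result of \cite{BBPR}, and the relation between such a splitting and interfaces
in long cylinders is well known, see \cite{BI}.
Our contour expansion is a version of Pirogov--Sinai theory \cite{PS,Z},
which is also used in \cite{HPR,BBPR}.
Two points are new here.
We separate small from large contours in a way that does not refer to the shortest side,
and we show that the size and the number of the large contours are exactly those
predicted by the chain of patterns.

Section \ref{Sec:results} contains the statements.
The chain of patterns is analyzed in Section \ref{Sec:chain}.
Section \ref{Sec:contours} reduces the problem for general tori to large contours,
and these are counted in Section \ref{Sec:count}.
The main theorem follows in Section \ref{Sec:zeros},
and Section \ref{Sec:alg} gives an algorithmic consequence.

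\section{Results} \label{Sec:results}

We begin with a fixed layer, which may be any connected bipartite graph.

\begin{Def}
Let $G=(V,E)$ be a finite connected bipartite graph.
The {\bf layered graph} $G_n$ is the Cartesian product of $G$ and $C_n$.
A {\bf height function} on $G$ is a map $f: V \to \Z$ with $|f(u)-f(v)|=1$ for all $uv \in E$.
Let $h(G)$ be the number of height functions that vanish at a fixed vertex.
\end{Def}
These are the graph homomorphisms into $\Z$ studied in \cite{BHM}.

\begin{Prop} \label{Prop:fixed}
Let $G$ be a connected bipartite graph with $A$ vertices, and let $h := h(G)$.
As $n \to \infty$ along even integers,
$$
R(G_n) \sim (hn/\pi)^{2/A}.
$$
The nonzero limit points of the zeros of $Z_{G_n}$, divided by $n^{2/A}$,
are the solutions $x$ of $x^A = -(h/(j\pi))^2$ with $j \in \{1,3,5,\dots\}$.
\end{Prop}
An even torus is a layered graph $H_n$, where $H$ is the torus with sides
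$\ell_1,\dots,\ell_{d-1}$. For tori we always write $h := h(H)$.
Our main result says that the layer may be allowed to vary with $n$.

\begin{Thm} \label{Thm:main}
Let $d \ge 2$.
\begin{itemize}
\item[(a)] There are constants $c,C>0$, depending only on $d$,
such that every even $d$-dimensional torus satisfies
$$
c\, n^{2/A} \le R(\T) \le C\, n^{2/A}.
$$
\item[(b)] Along every sequence of even $d$-dimensional tori with $n^{1/A} \to \infty$ we have
$$
R(\T) \sim (hn/\pi)^{2/A}.
$$
\end{itemize}
\end{Thm}

\begin{Cor}
The zeros of a family of even $d$-dimensional tori are uniformly bounded iff
$\log \ell_d \,/\, (\ell_1 \cdots \ell_{d-1})$ is bounded on the family.
\end{Cor}

\begin{Rem} Shape of the torus.
\begin{itemize}
\item For $d=2$ the zeros are bounded iff the family is balanced.
Here $h = \binom{A}{A/2}$, so $R(\T) \sim 4n^{2/A}$ if $A \to \infty$ and $n^{1/A} \to \infty$.
\item For $d \ge 3$ it is not necessary that the family be balanced.
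The zeros are bounded for sides $2,m,m$, and also for sides $m,m,2^{m^2}$.
\item If $n^{1/A}$ stays bounded, we determine $R(\T)$ only up to constants.
Odd side lengths are not treated.
\end{itemize}
\end{Rem}

The chain of patterns is efficient precisely when the contour expansion is not.
We can therefore remove all assumptions on the shape from the
approximation schemes of \cite{HPR,BBPR}, at least for real fugacities.

\begin{Thm} \label{Thm:alg}
For every $d \ge 2$ there is a $\la_0$ with the following property.
For each fixed rational $\la \ge \la_0$, a deterministic algorithm computes $Z_\T(\la)$
within a factor $e^{\pm\ep}$, for all even $d$-dimensional tori and all $\ep \in (0,1)$,
in time polynomial in $N$ and $1/\ep$.
\end{Thm}

\section{The chain of layer patterns} \label{Sec:chain}

\subsection{Transition weights}

Throughout this section $G=(V,E)$ is as in Proposition \ref{Prop:fixed},
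with bipartition $V = V_0 \cup V_1$.

\begin{Def}
A {\bf pattern} is an independent set of $G$. For patterns $I,J$ and complex $t$ let
$$
T(I,J) := t^{A-|I|-|J|} \text{ if } I \cap J = \emptyset, \qquad T(I,J) := 0 \text{ otherwise}.
$$
\end{Def}
An independent set of $G_n$ is a cyclic sequence of $n$ patterns in which
consecutive patterns are disjoint. Hence for all $n \ge 3$
\begin{equation} \label{equ:trace}
\tr T^n = \sum_{I \text{ independent in } G_n} t^{nA-2|I|} = t^{nA} Z_{G_n}(t^{-2}).
\end{equation}
For $t>0$, normalizing $T$ by its Perron eigenvector gives the Markov chain of patterns
of the hard-core model on $G \times \Z$. We need complex $t$, so we work with $T$ itself.

\begin{Lem} \label{lem:eigen}
There are analytic functions $b,w$ on a disc around $t=0$, with $b(0)=w(0)=0$ and
$|e^b| \ge \frac12$, such that on this disc
\begin{equation} \label{equ:eigen}
\tr T^n = e^{nb}\big(e^{nw} + (-1)^n e^{-nw}\big) + \rho_n \quad \text{ for all } n \ge 1.
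\end{equation}
Here $|\rho_n| \le 2^A 4^{-n}$, and $\rho_n = O(t^n)$ as $t \to 0$.
\end{Lem}

\Pf Since $G$ is connected, the only nonzero entries of $T$ at $t=0$ are
$T(V_0,V_1)=T(V_1,V_0)=1$. This matrix is symmetric. It has the simple eigenvalues
$\pm1$, and its other eigenvalues are $0$.
On a small disc $T$ therefore has analytic eigenvalues $\mu_\pm$ with $|\mu_\pm \mp 1| < \frac12$,
while its other eigenvalues, fewer than $2^A$ in number, have modulus at most $\frac14$.
Define $b,w$ by $\mu_+ = e^{b+w}$ and $-\mu_- = e^{b-w}$.
If $Q$ is the spectral projection belonging to the other eigenvalues, then $\rho_n = \tr (TQ)^n$.
The matrix $TQ$ is analytic in $t$ and vanishes at $t=0$. \qed

\subsection{Inserting one layer}

To compute $w$ we add one layer to an even number of layers.
The two leading eigenvalues then nearly cancel, and every configuration must contain an interface.

\begin{Lem} \label{lem:w}
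We have $w(t) = \frac h2 t^A + O(t^{A+1})$.
\end{Lem}

\Pf Fix an odd $n > A+1$.
An independent set of $G_n$ has at most $(n-1)/2$ vertices in each column $\{v\} \times C_n$.
So the lowest possible power in \eqref{equ:trace} is $t^A$,
and it comes from the sets that have $(n-1)/2$ vertices in every column.

The independent sets of this size in $C_n$ are $S_k := \{k+2,k+4,\dots,k+n-1\}$, $k \in \Z/n\Z$.
The complement of $S_k$ induces one edge and $(n-3)/2$ isolated vertices.
Hence $S_k \cap S_{k'} = \emptyset$ iff $k' = k \pm 1$.
The coefficient of $t^A$ is therefore the number of graph homomorphisms from $G$ to $C_n$.
Every cycle of $G$ is shorter than $n$, so all of these lift to $\Z$, and their number is $nh$.
Now \eqref{equ:eigen} gives $2e^{nb}\sinh(nw) = nh\,t^A + O(t^{A+1})$. \qed

\subsection{Proof of Proposition \ref{Prop:fixed}}

Let $n$ be even and substitute $t = n^{-1/A}y$. By the two lemmas,
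$$
\tfrac12 e^{-nb(t)} \tr T^n = \cosh(nw(t)) + O(2^{-n}) \;\longrightarrow\; \cosh(hy^A/2)
$$
locally uniformly in $y \in \mathbb{C}$.
The limit vanishes iff $y^A = \pm ij\pi/h$ for some odd $j \ge 1$.
By Hurwitz's theorem these points are exactly the limit points of the zeros of the left hand side,
and the smallest modulus of a zero tends to $(\pi/h)^{1/A}$.
Both claims follow from \eqref{equ:trace}, since $\la = t^{-2} = n^{2/A}y^{-2}$. \qed

\section{Contours} \label{Sec:contours}

From now on $\T$ is an even torus. We set
$$
D := 6d, \qquad L := e^4D^2.
$$
We index the edges by pairs $(x,i)$, where $(x,i)$ joins $x$ to $x+e_i$.
There are $dN$ edges. If $\ell_i=2$ some of them are parallel, which does not affect $Z_\T$.
In direction $i$ the edges form $N/\ell_i \ge A$ cycles of length $\ell_i$, which we call {\bf lines}.
Lines in direction $d$ are {\bf columns}, and their edges are {\bf vertical}.
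For each $x$ and $i<j$, the edges $(x,i),(x,j),(x+e_j,i),(x+e_i,j)$ form a {\bf square}.

Two edges are {\bf adjacent} if they are equal or lie in a common square.
Connectedness of edge sets always refers to this relation.
Two edge sets are {\bf compatible} if no edge of one is adjacent to an edge of the other.
Every edge is adjacent to at most $D$ edges, so it lies in at most $(eD)^k$ connected sets of $k$ edges
(see \cite{BCKL}, Lemma 2.1).
We write $\partial S$ for the edge boundary of a vertex set $S$.
We will often use the following two facts.
\begin{itemize}
\item[(F1)] If a connected edge set $U$ is compatible with $\partial S$, then the endpoints of
the edges of $U$ lie all in $S$ or all outside $S$.
Indeed, $1_S$ is constant on each square that meets $U$.
\item[(F2)] If $\partial S = \emptyset$, then $S = \emptyset$ or $S = \T$.
\end{itemize}

\subsection{Small and large contours}

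Let $\pr(x) := (-1)^{x_1+\dots+x_d}$.
We encode an independent set $I$ by the spins $s(x) := \pr(x)$ for $x \in I$ and
$s(x) := -\pr(x)$ for $x \notin I$.
Let $F(s)$ be the set of edges whose endpoints have different spins.
These are the edges with two vacant endpoints.
A spin configuration $s$ arises in this way iff $s(x) = -\pr(x)$ at every endpoint $x$ of $F(s)$,
and we then call it {\bf admissible}.
In each direction $F(s)$ has $N-2|I|$ edges. Therefore
\begin{equation} \label{equ:Xi}
Z_\T(\ze^{-2d}) = \ze^{-dN}\,\Xi(\ze), \quad \text{ where } \quad
\Xi(\ze) := \sum_{s \text{ admissible}} \ze^{|F(s)|}.
\end{equation}

\begin{Def}
A {\bf contour} is a connected component of $F(s)$ for some admissible $s$.
A vertex set $S$ is {\bf thin} if $|S| < N/3$ and in every direction some line is disjoint from $S$.
A contour $\ga$ is {\bf small} if $\ga = \partial S$ for a thin set $S$, and we then write $\Int\ga := S$.
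All other contours are {\bf large}.
\end{Def}
The set $\Int\ga$ is unique by (F2). Subsets of thin sets are thin.
We say that a contour lies {\bf inside} a small contour $\de$ if all its endpoints belong to $\Int\de$.

\begin{Lem} \label{lem:geom}
Let $\ga$ be a contour.
\begin{itemize}
\item[(a)] Every square contains equally many edges of $\ga$ in its two directions.
In each direction $\ga$ has $|\ga|/d$ edges.
\item[(b)] The parity of the number of edges of $\ga$ on a line depends only on the direction of the line.
If it is even for all directions, then $\ga = \partial S$ for some $S$.
\item[(c)] If $\ga$ is small, then all its endpoints outside $\Int\ga$ have the same parity.
\item[(d)] Let $\de$ be a small contour compatible with $\ga$.
If some endpoint of $\ga$ lies in $\Int\de$, then $\ga$ is small and lies inside $\de$,
$\Int\ga \subsetneq \Int\de$, and $\Int\ga$ contains no endpoint of $\de$.
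If both are small and neither lies inside the other, then their interiors are disjoint.
\end{itemize}
\end{Lem}

\Pf Let $\ga$ be a component of $F(s)$.

(a) A square has no occupied vertex, one occupied vertex, or two opposite ones.
Accordingly it contains two, one or no edges of $F(s)$ in each of its directions.
If one of these edges is in $\ga$, then all are.
For the second claim, sum over all squares with directions $i,j$.
Each edge in one of these directions is counted twice.

(b) By (a), $\ga$ meets every square in an even number of edges.
Two neighbouring parallel lines differ modulo $2$ by a sum of squares, which gives the first claim.
Squares and lines generate the cycle space.
So in the even case $\ga$ meets every cycle evenly, and it is a cut.

(c) Flipping $s$ on $\Int\ga$ gives a configuration $s'$ with $F(s') = F(s)\setminus\ga$.
By (F1), $s'$ is constant on the endpoints of $\ga$.
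At those outside $\Int\ga$ we have $s' = s = -\pr$.

(d) Suppose that an endpoint of $\ga$ lies in $\Int\de$. By (F1) all of them do.
So in every direction some line misses $\ga$, and (b) gives $\ga = \partial S$.
By (F1) we may choose $S$ so that it contains no endpoint of $\de$.
A boundary edge of $S \setminus \Int\de$ would be an edge of $\ga \cup \de$
with an endpoint in this set, and there is no such edge.
So $S \subset \Int\de$ by (F2), and $S$ is thin.
The inclusion is strict because $\Int\de$ contains endpoints of $\de$.
In the last case $\Int\ga \cap \Int\de$ contains no endpoint of $\ga \cup \de$,
so it is empty by (F2). \qed

The {\bf type} of a small contour is $-\pr(x)$, where $x$ is any of its endpoints outside its interior.
Admissibility along a small contour means that the spin at these endpoints equals the type.

By (d), a large contour never lies inside a small one.
The next lemma shows that the cost of a large contour is governed by $A$,
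however short the shortest side may be.

\begin{Lem} \label{lem:large}
Every large contour has at least $A$ edges. If $n \ge 8dA$, then moreover:
\begin{itemize}
\item[(a)] Every large contour with fewer than $2dA$ edges has an edge in every column.
\item[(b)] Every large contour has at least $dA$ edges.
\item[(c)] If $F(s)$ has a large component, then $|F(s)| \ge 2dA$.
\end{itemize}
\end{Lem}

\Pf Let $\ga$ be large. If it has an edge on every line of some direction, then $|\ga| \ge A$.
Otherwise $\ga = \partial S$ with $|S| \le N/2$, by Lemma \ref{lem:geom}(b).
Suppose first that $|S| < N/3$. Then $S$ meets every line of some direction, since it is not thin.
At most a third of these lines are contained in $S$, and each of the others carries
at least two edges of $\ga$. So $|\ga| \ge A$.
Now suppose that $|S| \ge N/3$, and let $X$ be uniform on $\T$.
The Efron--Stein inequality bounds the variance of $1_S(X)$ by the sum, over the directions,
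of its mean variance along a line.
On a line this variance is at most $\frac14$, and it vanishes unless the line carries two edges of $\ga$.
Hence $\frac29 \le |\ga|/(8A)$, and again $|\ga| \ge A$.

(a) The endpoints of a connected set of $k$ edges lie in at most $k+1$ consecutive layers.
For $\ga$ these are at most $2dA \le n/4$ layers.
The remaining layers form a connected set $U$ with $|U| \ge 3N/4$ that contains no endpoint of $\ga$.
It contains lines of all directions $i<d$.
Suppose that some column has no edge of $\ga$.
Then $\ga = \partial S$ by Lemma \ref{lem:geom}(b), and we may take $S$ disjoint from $U$.
That column meets $U$, so it is disjoint from $S$ too. Thus $S$ is thin, a contradiction.

(b) follows from (a) and Lemma \ref{lem:geom}(a).

(c) We may assume that the large component has fewer than $2dA$ edges.
By (a), $F(s)$ then meets every column, and it does so in an even number of edges.
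So it has at least $2A$ edges in direction $d$, and the same number in each other direction. \qed

\subsection{Summing out the small contours}

Let $\Xi^+$ be half the contribution to \eqref{equ:Xi} of the configurations without large contours.
For $r \ge 0$ let
$$
\sigma(r) := \sum_{\ga \text{ large}} \big(re^{6Lr}\big)^{|\ga|}.
$$

\begin{Prop} \label{Prop:expansion}
On the disc $|\ze| \le \frac1{2L}$ the polynomial $\Xi^+$ has no zeros, and
\begin{equation} \label{equ:expansion}
|\log\Xi^+(\ze)| \le dN, \qquad
\Big|\frac{\Xi(\ze)}{2\,\Xi^+(\ze)} - 1\Big| \le e^{\sigma(|\ze|)} - 1.
\end{equation}
\end{Prop}

We will use the theorem of Koteck\'y and Preiss \cite{KP} (see also \cite{U}) in the following form.
Let connected edge sets $\ga$ carry complex weights with $|K(\ga)| \le (2e^2D^2)^{-|\ga|}$.
A cluster $X$ is a finite multiset of such sets whose incompatibility graph is connected.
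Its support $\supp X$ is the union of its members, which is a connected edge set.
For every collection $\cA$ of connected edge sets we then have
\begin{equation} \label{equ:KP}
\sum_{\Gamma \subset \cA \text{ pairwise compatible}} \; \prod_{\ga \in \Gamma} K(\ga)
= \exp \sum_{X \text{ cluster of } \cA} \Phi(X).
\end{equation}
Here $\Phi(X)$ is the product of the weights in $X$ times a coefficient that depends only on the
multiplicities and the incompatibility graph. Moreover, for every edge $\mathbf{e}$,
\begin{equation} \label{equ:KPbound}
\sum_{X: \, \supp X \text{ incompatible with } \{\mathbf{e}\}} |\Phi(X)| \le 1.
\end{equation}
The hypothesis of \cite{KP} holds with the size function $|\ga|$, because
$D\sum_{k\ge1}(eD)^k e^k (2e^2D^2)^{-k} \le 1$.

\bigskip

\noindent{\bf Proof of Proposition \ref{Prop:expansion}: }
\emph{Step 1: Decomposition.}
We call $(\La,W)$ a domain in the following two cases:
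\begin{itemize}
\item $W$ is a small contour and $\La = \Int W$.
\item $W = F(s_0)$ and $\La = \{s_0 = \ph\}$, where $\ph = \pm1$ and $s_0$ is admissible without small contours.
\end{itemize}
Let $\cP(\La,W)$ be the set of small contours that are compatible with $W$ and have their endpoints in $\La$.
For $\ga \in \cP(\La,W)$, Lemma \ref{lem:geom}(d) shows that $\Int\ga$ contains no endpoint of $W$.
Then $\Int\ga \setminus \La$ has no boundary edges, so $\Int\ga \subset \La$.

A pairwise compatible family in $\cP(\La,W)$ is called $\ph$-matching if each member has type $(-1)^j\ph$,
where $j$ is the number of members inside which it lies.
Let $\Xi^\ph(\La,W)$ be the sum of $\prod_{\ga} \ze^{|\ga|}$ over all $\ph$-matching families,
and write $\Xi^\ph(\ga) := \Xi^\ph(\Int\ga,\ga)$.

Given an admissible $s$, flip the interiors of all its small contours, one after the other.
The spins at the endpoints of the large contours do not change.
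So the result $s_0$ is admissible, and $W := F(s_0)$ is the union of the large contours of $s$.
The small contours of $s$ form a $\ph$-matching family in $\cP(\La_\ph,W)$ for $\ph=\pm1$,
where $\La_\ph := \{s_0=\ph\}$.
Conversely, any two such families are compatible with each other,
since $s_0$ is constant on each square that meets one of their members.
Flipping their interiors gives an admissible configuration. Hence
\begin{equation} \label{equ:decomp}
\Xi = \sum_{s_0} \ze^{|W|}\, \Xi^+(\La_+,W)\, \Xi^-(\La_-,W).
\end{equation}
A translation by $e_1$ exchanges the two types.
So each of the two constant configurations $s_0$ contributes $\Xi^+(\T,\emptyset) = \Xi^+$.

\emph{Step 2: Polymers.}
By Lemma \ref{lem:geom}(d) the outermost members of a compatible family have disjoint interiors,
and every other member lies inside exactly one of them.
If $\ga'$ lies inside $\ga$ and is compatible with it,
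then all squares that meet $\ga'$ lie in $\Int\ga$.
So $\ga'$ is compatible with every edge set that has no endpoint in $\Int\ga$.
It follows that $\Xi^\ph(\La,W)$ is the sum of $\prod_\ga \ze^{|\ga|}\Xi^{-\ph}(\ga)$
over all possible families of outermost contours, and these have type $\ph$.
For a small contour $\ga$ of type $\ph$ let
$$
K(\ga) := \ze^{|\ga|}\, \Xi^{-\ph}(\ga) / \Xi^\ph(\ga).
$$
As long as the denominators do not vanish, induction on the size of the interiors gives:
\begin{equation} \label{equ:polymer}
\Xi^\ph(\La,W) \text{ is the left hand side of \eqref{equ:KP} for }
\cA = \{\ga \in \cP(\La,W) \text{ of type } \ph\}.
\end{equation}
Indeed, grouping that sum by outermost contours produces the factors
$K(\ga)\Xi^\ph(\ga) = \ze^{|\ga|}\Xi^{-\ph}(\ga)$.

\emph{Step 3: Bounds on the weights.}
We show by induction on $|\Int\ga|$ that $\Xi^\pm(\ga) \neq 0$ and
\begin{equation} \label{equ:stable}
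|K(\ga)| \le (e^2|\ze|)^{|\ga|} \le (2e^2D^2)^{-|\ga|}.
\end{equation}
Suppose that this is known whenever $|\Int\ga| < v$.
Using only these contours, define for every edge $\mathbf{e}$
$$
p^\ph(\mathbf{e}) := \sum_{X \text{ of type } \ph: \ \mathbf{e} \in \supp X} \frac{\Phi(X)}{|\supp X|},
$$
where a cluster has type $\ph$ if all its members do.
For $\mathbf{e} = (y,i)$, the reflection $x_i \mapsto 2y_i+1-x_i$ maps $\mathbf{e}$ to itself
and reverses all parities.
It preserves lines, squares, thinness and the weights $K$, and it exchanges the two types.
So $p^+(\mathbf{e}) = p^-(\mathbf{e}) =: p(\mathbf{e})$, and $|p(\mathbf{e})| \le 1$ by \eqref{equ:KPbound}.

Let $(\La,W)$ be a domain such that $|\Int\ga| < v$ for all $\ga \in \cP(\La,W)$.
Let $E(\La)$ be the set of edges with both endpoints in $\La$.
In $\sum_{\mathbf{e} \in E(\La)} p^\ph(\mathbf{e})$ each $\Phi(X)$ appears with a coefficient in $[0,1]$.
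If $\supp X$ is compatible with $W$, then by (F1) this coefficient is $1$ for the clusters of $\cP(\La,W)$
and $0$ for all others.
Thus \eqref{equ:KP}, \eqref{equ:KPbound} and \eqref{equ:polymer} show that $\Xi^\ph(\La,W) \neq 0$ and
\begin{equation} \label{equ:bulk}
\Big|\log\Xi^\ph(\La,W) - \sum_{\mathbf{e} \in E(\La)} p(\mathbf{e})\Big| \le |W|.
\end{equation}
If $|\Int\ga| = v$, this applies to the domain $(\Int\ga,\ga)$ for both values of $\ph$,
and \eqref{equ:stable} follows.

\emph{Step 4: Conclusion.}
We may now take $v=N$, so that \eqref{equ:bulk} holds for all domains.
For $(\T,\emptyset)$ it gives $\log\Xi^+ = \sum_{\mathbf{e}} p(\mathbf{e})$, and hence the first bound.
For a nonconstant $s_0$, the sets $E(\La_+)$, $E(\La_-)$ and $W$ partition the edges. Hence
$$
g := \log\Xi^+(\La_+,W) + \log\Xi^-(\La_-,W) - \log\Xi^+
$$
satisfies $|g| \le 3|W|$.
It is analytic in $\ze$ and vanishes at $0$, so the Schwarz lemma gives $|g| \le 6L|\ze||W|$.
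Each $W$ is a union of large contours and comes from at most two configurations $s_0$.
By \eqref{equ:decomp},
$$
\Big|\frac{\Xi}{2\,\Xi^+} - 1\Big| \le
\prod_{\ga \text{ large}} \Big(1 + \big(|\ze|e^{6L|\ze|}\big)^{|\ga|}\Big) - 1 \le e^{\sigma(|\ze|)} - 1.
$$
\qed

\section{Counting large contours} \label{Sec:count}

Let $m := dA$ if $n \ge 8dA$, and let $m := A$ otherwise.
There are at most $dN(eD)^k$ contours with $k$ edges. So Lemma \ref{lem:large} gives
\begin{equation} \label{equ:crude}
\sigma(r) \le dN \sum_{k \ge m} (Lr)^k \le 2dN(Lr)^m \quad \text{ for } r \le \tfrac1{2L}.
\end{equation}
We complement this by two estimates, which show that the interfaces found in
Lemma \ref{lem:w} remain the relevant ones when the layer grows.

\subsection{Lower bound}

\begin{Lem} \label{lem:lower}
Let $n \ge 8dA$. At least $h^2n^2/8$ admissible configurations $s$ have a large contour
and satisfy $|F(s)| = 2dA$.
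\end{Lem}

\Pf Write the vertices as $(x,y)$ with $x \in H$ and $y \in \Z/n\Z$.
Choose height functions $f,g$ on $H$ with $f(0)=g(0)=0$, an even $j \in \{0,\dots,n-1\}$,
and an odd $k$ with $2A < k-j < n-2A$.
There are $h^2\frac n2(\frac n2-2A) \ge h^2n^2/8$ choices.
Let $s(x,y) := 1$ if $y$ lies in the cyclic interval $(j+f(x),\,k+g(x)]$, and let $s(x,y) := -1$ otherwise.
Different choices give different configurations.

Since $|f|,|g| < A$, the set $F(s)$ consists of a lower and an upper part, and these are compatible.
Every edge of the lower part has its endpoint of spin $-1$ at a vertex $(x,j+f(x))$, which has parity $1$.
Every edge of the upper part has its endpoint of spin $1$ at a vertex $(x,k+g(x))$, which has parity $-1$.
So $s$ is admissible.
Each column carries two edges of $F(s)$, so $|F(s)| = 2dA$.
The lower part meets a given column exactly once.
Hence one of its components is not a cut, and this component is large. \qed

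\subsection{Upper bound}

The following estimate is needed only for part (b) of Theorem \ref{Thm:main}.

\begin{Lem} \label{lem:upper}
For every $\eta>0$ there are $r_\eta>0$ and $A_\eta$, depending only on $\eta$ and $d$, such that
$$
\sigma(r) \le nh\, e^{\eta A} r^{dA} \quad \text{ whenever } A \ge A_\eta,\ n \ge 8dA,\ r \le r_\eta.
$$
\end{Lem}

\Pf Let $b$ be a large integer, let $\theta := b^{-3d-1}$, and assume $A \ge b^{3d}$.
We write $o(1)$ for quantities that depend only on $b$ and $d$ and tend to $0$ as $b \to \infty$.
We first count the large contours $\ga$ with $|\ga| \le (1+\theta)dA$.

\emph{Step 1: Height functions.}
By Lemma \ref{lem:large}(a), $\ga$ meets all columns.
It has at most $(1+\theta)A$ vertical edges.
So all but at most $\theta A$ columns carry exactly one edge of $\ga$, and we call these columns simple.
Consider the cyclic row of squares between two neighbouring simple columns.
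It contains two vertical edges of $\ga$.
Every horizontal edge of $\ga$ in this row lies in two consecutive squares.
By Lemma \ref{lem:geom}(a), both of them contain a vertical edge of $\ga$.
It follows that the two vertical edges lie in consecutive squares,
and that the common side of these squares is the only horizontal edge of $\ga$ in the row.
The contour spans at most $n/4$ layers, so we may regard heights as integers.
Over a connected set of simple columns, the heights of the vertical edges thus form a height function,
and this function determines $\ga$ there.

\emph{Step 2: Blocks.}
Call a direction $i<d$ long if $\ell_i \ge b^3$. At least one direction is long.
Let $B \subset H$ be given by $0 \le x_i \le b$ for all long $i$, so that $b \le |B| \le b^{3d}$.
We fix $q := \prod_{i \text{ long}} \lfloor \ell_i/(b+1) \rfloor$ disjoint translates of $B$ in $H$
and call them blocks. We have $q \le A/b$ and $q|B| \ge (1-d/b)A$.

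A block is good if all its columns are simple.
The other blocks cover at most $\theta A|B| \le A/b$ columns.
Over a good block $\ga$ has at least $(1-1/b)d|B|$ edges, which we regard as one piece.
At most $d(d+3)A/b$ edges of $\ga$ remain, and each of them is a piece of its own.
So there are $o(1)A$ pieces.

We encode $\ga$ as follows.
We record the set of good blocks, the height function on each of them up to an additive constant,
and one edge of $\ga$.
Given these data, any edge of a piece determines the whole piece.
Starting from the piece of the recorded edge, we go through the known edges of $\ga$
and ask, in a fixed order, whether the adjacent edges belong to $\ga$.
Whenever this reveals a new edge, we add its piece.
Since $\ga$ is connected, we find all of it.
There are at most $2dDA$ questions, and only $o(1)A$ of them reveal a new edge.
We record which ones do. The number of contours is therefore at most
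\begin{equation} \label{equ:blocks}
dN\, 2^q\, h(B)^q\, e^{o(1)A}.
\end{equation}

\emph{Step 3: Gluing.}
We compare $h(B)^q$ with $h$ by the standard device of gluing mirror images.
Let $Y$ be the set of $x \in B$ with $x_i \in \{0,b\}$ for some long $i$.
Then $|Y| \le 2d|B|/b$.
The set $Y$ is connected, or it consists of two connected faces at distance $b$.
So the height functions on $B$ that vanish at $0$ have at most $(b+1)2^{|Y|}$ restrictions to $Y$.
Hence one of them, say $g$, agrees on $Y$ with at least $h(B)/((b+1)2^{|Y|})$ of them.

For long $i$ we map the cycle $\Z/\ell_i\Z$ to the path $\{0,\dots,b\}$.
The map runs from $0$ to $b$ and back $\lfloor \ell_i/2b \rfloor$ times,
and then alternates between $0$ and $1$.
Together with the identity in the other directions, this gives a graph homomorphism $\psi: H \to B$.
It maps $\prod_{i \text{ long}} 2\lfloor \ell_i/2b \rfloor \ge q$ boxes isomorphically onto $B$.
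In each box, the vertices mapped to $B \setminus Y$ belong to no other box and
have all their neighbours in the box.
Starting from $g\circ\psi$, we may thus replace $g$ independently in $q$ boxes
by any height function that agrees with it on $Y$. This shows that
$$
h \ge \Big(\frac{h(B)}{(b+1)2^{|Y|}}\Big)^q \ge h(B)^q e^{-o(1)A}.
$$

\emph{Step 4: Summation.}
We fix $b$ so large that \eqref{equ:blocks} is at most $dN h\, e^{\eta A/4}$.
For $r \le \frac1{2L}$, each contour counted there contributes at most $r^{dA}e^{12LrdA}$ to $\sigma(r)$.
As in \eqref{equ:crude}, the longer contours contribute at most $2dN(Lr)^{(1+\theta)dA}$ in total.
This is at most $nr^{dA}$ if $r$ is small enough in terms of $\theta$ and $d$. Thus
$$
\sigma(r) \le nr^{dA}\big(dA\,h\,e^{\eta A/4+12LrdA} + 1\big),
$$
and the claim follows for small $r$ and large $A$. \qed

\section{Zeros for arbitrary tori} \label{Sec:zeros}

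We now assemble the proof of Theorem \ref{Thm:main}.
Let $R := R(\T)$ and $r_* := R^{-1/(2d)}$.
By \eqref{equ:Xi}, $r_*$ is the smallest modulus of a zero of $\Xi$.

\begin{Prop} \label{Prop:two}
If $r_* \le \frac1{2L}$, then
\begin{equation} \label{equ:up}
\sigma(r_*) \ge \log 2.
\end{equation}
If $n \ge 8dA$ and $0 < r \le \min\{r_*,\frac1{2L}\}$, then
\begin{equation} \label{equ:low}
\sigma(r) \ge h^2n^2r^{2dA}/32.
\end{equation}
\end{Prop}

\Pf For \eqref{equ:up}, evaluate \eqref{equ:expansion} at a zero of $\Xi$ of modulus $r_*$.

For \eqref{equ:low}, let $u := \log(\Xi/(2\,\Xi^+))$.
This function is analytic for $|\ze|<r$, with $u(0)=0$,
and $\mathrm{Re}\,u \le \sigma(r)$ by \eqref{equ:expansion}.
Carath\'eodory's inequality for Taylor coefficients therefore bounds
the modulus of the coefficient of $\ze^k$ in $u$ by $2\sigma(r)r^{-k}$.
On the other hand, $\Xi-2\,\Xi^+$ is the contribution of the configurations that have a large contour.
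By Lemmas \ref{lem:large}(c) and \ref{lem:lower} it equals $M\ze^{2dA}$ plus higher powers,
with $M \ge h^2n^2/8$.
Since $\Xi^+(0)=1$, the coefficient of $\ze^{2dA}$ in $u$ is $M/2$. \qed

\subsection{Order of magnitude}

We prove part (a). All constants depend only on $d$.

For the upper bound we may assume $r_* \le \frac1{2L}$, since otherwise $R \le (2L)^{2d}$.
Then \eqref{equ:crude} and \eqref{equ:up} give $(Lr_*)^m \ge 1/(4dN)$, that is,
$$
R \le L^{2d}(4dnA)^{2d/m}.
$$
If $n \ge 8dA$, the right hand side is $L^{2d}(4dA)^{2/A}n^{2/A} \le Cn^{2/A}$.
If $n < 8dA$, it is at most $L^{2d}(32d^2A^2)^{2d/A} \le C$.

For the lower bound, note that $Z_\T$ has degree $N/2$, leading coefficient $2$ and constant term $1$.
The product of the moduli of its zeros is $\frac12$, so $R \ge \frac12$.
This suffices if $n < 8dA$, because $n^{2/A}$ is then bounded.
If $n \ge 8dA$, we apply \eqref{equ:crude} and \eqref{equ:low} with $r := \min\{r_*,\frac1{2L}\}$.
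We obtain $r^{dA} \le 64dA\,L^{dA}/n$, and hence
$$
\max\{R,(2L)^{2d}\} = r^{-2d} \ge L^{-2d}(64dA)^{-2/A}\,n^{2/A}.
$$
The left hand side is at most $2(2L)^{2d}R$, and $(64dA)^{2/A}$ is bounded. \qed

\subsection{Exact asymptotics}

We prove part (b). By passing to subsequences, we may assume that either the layer $H$ is fixed
or $A \to \infty$. The first case is Proposition \ref{Prop:fixed}.

In the second case fix $\eta>0$.
Since $n^{1/A} \to \infty$, eventually $n \ge 8dA$, and $r_* \to 0$ by part (a).
So Lemma \ref{lem:upper} and Proposition \ref{Prop:two} eventually apply with $r=r_*$.
Using $r_*^{dA} = R^{-A/2}$, we get
$$
\frac{hn\,e^{-\eta A}}{32} \le R^{A/2} \le \frac{hn\,e^{\eta A}}{\log 2}.
$$
We raise this to the power $2/A$, let $A \to \infty$, and then let $\eta \to 0$.
This gives $R \sim (hn)^{2/A} \sim (hn/\pi)^{2/A}$. \qed

\section{Approximating the partition function} \label{Sec:alg}

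It remains to prove Theorem \ref{Thm:alg}. For large layers we follow the method of \cite{HPR}.
Let $\la_0 := (4L)^{2d}$, so that $\ze := \la^{-1/(2d)} \le \frac1{4L}$.
Let $k := \lceil \log_2(8dN/\ep) \rceil$.

If $A \le k$, there are at most $2^k$ patterns.
We then compute $Z_\T(\la)$ exactly, as the trace of the $n$-th power of the matrix
with entries $\la^{|J|}1_{\{I \cap J = \emptyset\}}$.

If $A > k$, then \eqref{equ:expansion} and \eqref{equ:crude} give
$$
0 \le \log\frac{\Xi}{2\,\Xi^+} \le 2dN4^{-A} \le \frac\ep4.
$$
By \eqref{equ:expansion} and Cauchy's estimate, the Taylor polynomial of degree $k$ of $\log\Xi^+$
approximates it at $\ze$ within $dN2^{-k} \le \ep/8$.
It is a polynomial in $\ze^{2d} = 1/\la$, and $Z_\T(\la) = \la^{N/2}\,\Xi$.
So it suffices to compute its coefficients in time $N^{O(1)}e^{O(k)}$.
All series below are taken modulo $\ze^{k+1}$.

The connected sets of at most $k$ edges can be listed in this time.
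Such a set is a small contour iff it is the boundary of a thin set and satisfies
the condition of Lemma \ref{lem:geom}(c), which is easy to test.
Suppose that the weights $K$ are known on a collection $\cA$ of small contours.
For an edge set $U$, let $P(U)$ be the logarithm of the left hand side of \eqref{equ:KP}
for the members of $\cA$ contained in $U$.
A compatible family is determined by its union, so $P(U)$ can be computed by running through
the subsets of $U$. By inclusion--exclusion,
$$
\sum_{U' \subset U} (-1)^{|U \setminus U'|}P(U') = \sum_{X: \, \supp X = U} \Phi(X).
$$
The right hand side vanishes unless $U$ is connected, and it is $O(\ze^{|U|})$.
Summing over the connected sets $U$ with $|U| \le k$, we obtain the logarithm of \eqref{equ:KP} for $\cA$.

We apply this to \eqref{equ:polymer}, going through the small contours with at most $k$ edges
in increasing order of $|\Int\ga|$.
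This yields all their weights $K(\ga)$, and one more application yields $\log\Xi^+$.
The weights are power series with integer coefficients,
which are at most $(2L)^k$ in modulus by \eqref{equ:stable}.
So all numbers that occur have polynomially many digits. \qed

\end{document}
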